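\documentclass{article}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\vecQ}{{\bf Q}}
\newcommand{\vecrho}{{\boldsymbol \rho}}
\newcommand{\vecsigma}{{\boldsymbol \sigma}}

\title{A Short Proof of the Instability of the MaxWeight Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bramson, D'Auria and Walton showed that the MaxWeight policy can be transient
on a subcritical multihop switched network. We give a short proof of their
theorem. It compares the workloads of the two halves of the network along a
single sample path, and it needs nothing from probability beyond the strong law
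of large numbers and the Markov property. The proof also shows that one
hypothesis of the theorem, an additional upper bound on the arrival rate, can
be dropped.
\end{abstract}

\section{Introduction.}

A switched queueing network operates in discrete time. In each time slot, a
vector $\vecsigma$ is taken from a finite set $\mS$ of \emph{schedules}, and
queue $i$ may then serve up to $\sigma_i$ jobs. When the queue lengths are
$\vecQ=(Q_i)$, the \emph{MaxWeight policy} takes a solution of
\begin{equation}\label{eq:MW}
\text{maximize}\quad \sum_i Q_i\sigma_i \quad\text{over}\quad \vecsigma\in\mS .
\end{equation}
Ties may be broken by any rule, deterministic or random, that depends only on
the current state. The network is \emph{subcritical} if its vector $\vecrho$ of
traffic intensities lies in the interior $\mC$ of the convex hull of $\mS$.

If each job is served only once, then subcriticality makes the queue length
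process positive recurrent under MaxWeight; this goes back to Tassiulas and
Ephremides \cite{TE}. For multihop networks, Andrews and Zhang \cite{AZ} found
unstable behavior in a fluid model of a related policy. Bramson, D'Auria and
Walton \cite[Theorem 1]{BDW} then proved that MaxWeight itself can be transient
on a subcritical network, with an example modeled on those of Lu and Kumar
\cite{LK} and Rybko and Stolyar \cite{RS}. Their proof, the only one we know,
follows the individual flows of jobs through an unstable cycle in six lemmas,
and joins successive cycles by large deviation bounds.

In this paper we prove the same theorem by following two workloads instead. The
network and the idea of a growing cycle come from \cite{BDW}, but no result of
that paper is used. Linear combinations of workloads are a familiar tool for
multiclass networks (see \cite{DV,DM}), and so is the pathwise use of the strong
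law to prove instability (see \cite{Dai}).

Section \ref{sec:model} fixes notation, and Section \ref{sec:proof} contains the
proof. Section \ref{sec:compare} compares it with the original one. The appendix
treats the Longest-Queue-First-Served policy.

\subsection*{A subcritical network on which MaxWeight is transient.}

Fix integers $\nu$ and $J$. The network has two \emph{components}, $\mA$ and
$\mB$. Component $\mA$ consists of the \emph{entry queues} $\mA_1,\dots,\mA_J$
and the \emph{exit queue} $\mA_0$, and likewise for $\mB$. Jobs have unit size
and follow the routes
\[
\text{outside}\to\mA_j\to\mB_0\to\text{outside},\qquad
\text{outside}\to\mB_j\to\mA_0\to\text{outside},\qquad j=1,\dots,J .
\]
The schedules are the nonnegative integer vectors with
\begin{equation}\label{eq:S}
\sigma_{\mA_0}+\frac1\nu\sum_{j=1}^J\sigma_{\mA_j}\le 1,\qquad
\sigma_{\mB_0}+\frac1\nu\sum_{j=1}^J\sigma_{\mB_j}\le 1 .
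\end{equation}
In each slot, each entry queue receives one job with probability $a/J$ and none
otherwise, independently over queues and slots. (The proof applies unchanged if
instead each component independently receives one job with probability $a$ and
places it in a uniformly chosen entry queue.) The traffic intensity is thus
$a/J$ at an entry queue and $a$ at an exit queue.

\begin{theorem}\label{thm:main}
Suppose that $1<\nu<J$ and
\begin{equation}\label{eq:hyp}
\frac{J}{2J-\nu}<a<\frac{\nu}{\nu+1}.
\end{equation}
Then $\vecrho\in\mC$, and under MaxWeight every state of the queue length
process is transient.
\end{theorem}

The right-hand inequality in \eqref{eq:hyp} is the load condition $a(1+1/\nu)<1$
of \cite{BDW}. Theorem 1 of \cite{BDW} has the hypotheses above together with
\begin{equation}\label{eq:extra}
a<1-\frac{(J+\nu)(J+\nu^2)}{\nu(J^2+J+\nu^2)},
\end{equation}
so it is contained in Theorem \ref{thm:main}. For $\nu=6$ and $J=30$, dropping
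\eqref{eq:extra} enlarges the range of $a$ from $(5/9,\,95/161)$ to
$(5/9,\,6/7)$. One may now also take $\nu=2$, $J=5$ and $5/8<a<2/3$, which is a
network with twelve queues.

\section{Notation and Model Description.}\label{sec:model}

Slot $t$ takes the state $\vecQ(t)$ to $\vecQ(t+1)$. First $\min(\sigma_i,Q_i(t))$
jobs are served at each queue $i$, and then the served jobs and the external
arrivals join their next queues. We say that a queue \emph{is served} if at least
one job leaves it. Write $|\vecQ|$ for the total number of jobs, and
\[
X_\mA=Q_{\mA_0},\qquad Y_\mA=\sum_{j=1}^J Q_{\mA_j},\qquad
m_\mA=\max_{1\le j\le J}Q_{\mA_j}.
\]
The definitions and statements of this section apply equally with $\mA$ and $\mB$
interchanged.

Count a job served at $\mA_0$ as one unit of work by $\mA$, and a job served at
an entry queue of $\mA$ as $1/\nu$ units. By \eqref{eq:S}, a component does at
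most one unit of work per slot. Call a component \emph{low} when it holds fewer
than $K:=\nu(\nu+J)$ jobs.

The problem \eqref{eq:MW} splits over the two components. At a nonempty component
$\mA$, a solution either serves $\mA_0$, with weight $X_\mA$, or spreads $\nu$
services over the longest entry queues, with weight $\nu m_\mA$. This gives the
following rules.
\begin{itemize}
\item[(R1)] The queue $\mA_0$ is served if $X_\mA>\nu m_\mA$, and is not served if
$X_\mA<\nu m_\mA$. When it is served, no entry queue of $\mA$ is served.
\item[(R2)] An entry queue of $\mA$ with fewer than $m_\mA$ jobs is not served.
\item[(R3)] If $\mA$ is nonempty, it serves at least one job. If it is not low, it
does a full unit of work.
\end{itemize}
For the last claim, note that if $\mA$ is not low and $\mA_0$ is not served, then
$K\le X_\mA+Y_\mA\le(\nu+J)m_\mA$. Hence $m_\mA\ge\nu$, and all $\nu$ services are
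used.

The \emph{workload} of $\mA$ is the work that the jobs now in the network still
require from $\mA$:
\[
W_\mA=X_\mA+Y_\mB+Y_\mA/\nu .
\]
Over one slot, with only external arrivals counted,
\begin{equation}\label{eq:dW}
\text{change in }W_\mA=(\text{arrivals at }\mB)
+\tfrac1\nu(\text{arrivals at }\mA)-(\text{work done by }\mA).
\end{equation}

For an entry queue $i$, let $N_i(t)$ be the number of arrivals at $i$ in slots
$0,\dots,t-1$, minus its mean $at/J$. All errors will be measured by the
nondecreasing function
\[
e(t)=1+\max_i\,\max_{s\le t}|N_i(s)| .
\]
Throughout, the constants implied by $O(\cdot)$ depend only on $a$, $\nu$ and $J$.
Finally, set
\[
\mu=1-a\Big(1+\frac1\nu\Big),\qquad \alpha=\frac\nu J,\qquad
\beta=\alpha+\frac1\nu .
\]
Since $\beta+\mu/a=\alpha+1/a-1$, the hypothesis \eqref{eq:hyp} says exactly that
\begin{equation}\label{eq:hyp2}
0<\mu/a<1-\beta .
\end{equation}
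Summing \eqref{eq:dW} gives, for $s\le t$,
\begin{equation}\label{eq:W}
W_\mA(t)\ge W_\mA(s)-\mu(t-s)-O(e(t)).
\end{equation}
By (R3), the reverse inequality also holds, up to $O(e(t))$, if $\mA$ is not low
at any of the times $s,\dots,t-1$.

\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

\subsection{Main Setup.}

Call a state an \emph{$M$-state} if $\mA_0$ holds $M$ jobs and the other queues
together hold at most $2K$ jobs. The theorem follows from two statements. The
first is deterministic: it holds for every sequence of arrivals and every
resolution of ties.

\begin{proposition}\label{prop:escape}
There are $c,\epsilon>0$, depending only on $a$, $\nu$ and $J$, with the following
property. If $\vecQ(0)$ is an $M$-state and $e(t)\le\epsilon(M+t)$ for all $t$,
then $|\vecQ(t)|\ge c(M+t)/2$ for all $t$.
\end{proposition}

\begin{lemma}\label{lem:reach}
From every state, $M$-states with arbitrarily large $M$ can be reached with
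positive probability.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convex hull of $\mS$ is the set of nonnegative real vectors satisfying
\eqref{eq:S}, so $\mu>0$ gives $\vecrho\in\mC$.

By the strong law of large numbers, $e(t)/t\to0$ almost surely, and so
$\sup_t\,(e(t)-\epsilon t)$ is almost surely finite. The hypothesis on $e$ in
Proposition \ref{prop:escape} therefore has positive probability for all large
$M$. By Lemma \ref{lem:reach} and the Markov property, $|\vecQ(t)|\to\infty$ with
positive probability from every initial state. Hence no state is recurrent.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:escape} and Lemma \ref{lem:reach}.}

We cut time into periods in which $\mA$ and $\mB$ alternate roles. The main steps
for a period of $\mA$ are as follows.
\begin{itemize}
\item The period starts with $\beta W_\mA-W_\mB\ge0$, up to errors, and this
quantity grows at rate $(1-\beta)\mu$ until $\mB$ is low.
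\item The entry queues of $\mA$ can be served only when $\beta W_\mA-W_\mB\le0$, up
to errors. So they are hardly served, and $Y_\mA$ grows at rate $a$.
\item By \eqref{eq:hyp2}, the growth of $Y_\mA$ outweighs the fall of $W_\mA$, and
$\mB$ starts the next period with a larger workload.
\end{itemize}

We first record three simple bounds on the queue lengths.

\begin{lemma}\label{lem:bounds}
Let $\vecQ(0)$ be an $M$-state. The following hold for all $t$, also with $\mA$ and
$\mB$ interchanged.
\begin{itemize}
\item[(a)] $X_\mA(t)\ge\alpha Y_\mA(t)-O(e(t))$.
\item[(b)] If $\mA_0$ is not served in slot $t$, then
$X_\mA(t)\le\alpha Y_\mA(t)+O(e(t))$.
\item[(c)] If $\mB$ is low at time $\tau<t$, and $\mA_0$ is served in slots
$\tau+1,\dots,t-1$, then $Y_\mB(t)=O(e(t))$.
\end{itemize}
\end{lemma}

\begin{proof}
We use one observation three times. Let $f$ be a linear combination of the queue
lengths and $g$ a linear combination of the $N_i$, with coefficients in $[-1,1]$.
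Suppose that, for $s\le u<t$,
\[
f(u)>0\quad\text{implies}\quad f(u+1)-f(u)\le g(u+1)-g(u).
\]
Then $f(t)\le\max(f(s),0)+O(e(t))$. Indeed, take the least $u\in[s,t]$ such that $f$
is positive at all of the times $u,\dots,t-1$. Summing gives
$f(t)\le f(u)+O(e(t))$. Either $u=s$, or else $f(u-1)\le0$ and so $f(u)\le O(1)$.
In each application below, $f(s)\le O(1)$.

(a) Take $f=\alpha Y_\mA-X_\mA$, $g=\alpha\sum_jN_{\mA_j}$ and $s=0$. If $f>0$, then
$X_\mA<\nu m_\mA$. By (R1) and (R3), no job leaves $\mA_0$ and at least one job
leaves the entry queues of $\mA$. As $a<1$, the observation applies.

(b) Take $f=Q_{\mA_j}-Q_{\mA_k}$, $g=N_{\mA_j}-N_{\mA_k}$ and $s=0$, where $j,k\ge1$.
If $f>0$, then $\mA_k$ is not served, by (R2). So the entry queues differ by
$O(e(t))$, which gives $\nu m_\mA(t)\le\alpha Y_\mA(t)+O(e(t))$. Now use (R1).

(c) Take $f=X_\mB+Y_\mB$, $g=\sum_jN_{\mB_j}$ and $s=\tau+1$. No job enters $\mB_0$
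in the slots concerned, and at least one job leaves $\mB$ whenever $f>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
Suppose that $\mA_0$ is not served in slot $t$. Lemma \ref{lem:bounds}(b) for $\mA$
and Lemma \ref{lem:bounds}(a) for $\mB$ give, at time $t$,
\begin{equation}\label{eq:two}
W_\mA\le Y_\mB+\beta Y_\mA+O(e(t)),\qquad W_\mB\ge Y_\mA+\beta Y_\mB-O(e(t)).
\end{equation}
Since $\beta<1$, it follows that
\begin{equation}\label{eq:key}
\beta W_\mA(t)-W_\mB(t)\le O(e(t))\qquad
\text{whenever $\mA_0$ is not served in slot $t$.}
\end{equation}

Define times $0=t_0<t_1<\cdots$ as follows. For even $n$, let $t_{n+1}$ be the first
$t>t_n$ such that $\mA_0$ is not served in slot $t$ and $\mB$ was low at some time in
$[t_n,t)$. For odd $n$, interchange $\mA$ and $\mB$. If there is no such $t$, put
$t_{n+1}=\infty$ and stop. In either case the periods $[t_n,t_{n+1})$ cover all times.
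We write the argument for even $n$; for odd $n$, interchange $\mA$ and $\mB$
throughout.

\medskip\noindent\emph{Step 1: the end of a period.}
Let $t=t_{n+1}$ be finite. Then $\mB$ was low at some $\tau\in[t_n,t)$, and by the
minimality of $t$, the queue $\mA_0$ is served in slots $\tau+1,\dots,t-1$. So
$Y_\mB(t)=O(e(t))$ by Lemma \ref{lem:bounds}(c), and \eqref{eq:two} gives
\begin{equation}\label{eq:end}
W_\mA(t)\le\beta Y_\mA(t)+O(e(t))\le\beta W_\mB(t)+O(e(t)),\qquad t=t_{n+1}.
\end{equation}
Applied to the preceding period, in which the roles are reversed, this shows that
\begin{equation}\label{eq:start}
\beta W_\mA(t_n)-W_\mB(t_n)\ge-O(e(t_n)).
\end{equation}
For $n=0$, \eqref{eq:start} holds because $W_\mB(0)\le2K$.

\medskip\noindent\emph{Step 2: the entry queues of $\mA$ fill up.}
Suppose that $\mA_0$ is not served in a slot $s\in[t_n,t_{n+1})$. By the definition
of $t_{n+1}$, the component $\mB$ was not low at any time in $[t_n,s)$. We apply
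\eqref{eq:W} to $W_\mA$ and its reverse to $W_\mB$, and use \eqref{eq:start}, to get
\[
\beta W_\mA(s)-W_\mB(s)\ge(1-\beta)\mu\,(s-t_n)-O(e(s)).
\]
By \eqref{eq:key}, this forces $s-t_n=O(e(s))$. So, for any finite
$t\in[t_n,t_{n+1}]$, the entry queues of $\mA$ are served in only $O(e(t))$ of the
slots in $[t_n,t)$, and lose at most $\nu$ jobs in each. Therefore
\begin{equation}\label{eq:fill}
Y_\mA(t)\ge a(t-t_n)-O(e(t)).
\end{equation}

\medskip\noindent\emph{Step 3: growth.}
By \eqref{eq:hyp2}, we may fix $\theta$ with $\mu/a<\theta<1-\beta$. Put
$c=\theta a-\mu\in(0,1)$. By \eqref{eq:W} and \eqref{eq:fill}, and then by
\eqref{eq:end} and $Y_\mA\le W_\mB$, there is a constant $C=C(a,\nu,J)>0$ such that,
for finite $t$,
\begin{align}
W_\mA(t)+\theta Y_\mA(t)&\ge W_\mA(t_n)+c(t-t_n)-Ce(t),
&& t_n\le t\le t_{n+1},\label{eq:lower}\\
W_\mA(t)+\theta Y_\mA(t)&\le(\beta+\theta)W_\mB(t)+Ce(t),
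&& t=t_{n+1}.\label{eq:upper}
\end{align}
Choose $\epsilon=c(1-\beta-\theta)/(2C)$, and assume that $e(t)\le\epsilon(M+t)$ for
all $t$.

We show by induction that $W_\mA(t_n)\ge c(M+t_n)$ for even $n$, and that the same
holds for $W_\mB$ for odd $n$. This is clear for $n=0$. If it holds for an even $n$,
then \eqref{eq:lower} gives
\begin{equation}\label{eq:grow}
W_\mA(t)+\theta Y_\mA(t)\ge(c-C\epsilon)(M+t),\qquad t_n\le t\le t_{n+1}.
\end{equation}
If $t=t_{n+1}$ is finite, then \eqref{eq:upper} and \eqref{eq:grow} give
\[
(\beta+\theta)W_\mB(t)\ge(c-2C\epsilon)(M+t)=(\beta+\theta)\,c\,(M+t),
\]
which is the claim for $n+1$.

So \eqref{eq:grow}, or its mirror image, holds in every period. Its left-hand side is
at most $|\vecQ(t)|$, because $1/\nu+\theta<1$. Its right-hand side is at least
$c(M+t)/2$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reach}]
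To \emph{feed} a component is to give it exactly one external arrival per slot. In
any slot, feeding both components has positive probability, as does feeding one while
the other has no arrival. By \eqref{eq:dW} and (R3), if only $\mA$ is fed, then
$W_\mB$ does not decrease, while $W_\mA$ falls by $1-1/\nu$ per slot until $\mA$ is
low. The same is true with the roles reversed.

Fix $L\ge2K$. First feed both components until $W_\mB\ge L$; this workload gains at
least $1/\nu$ per slot. Next feed only $\mA$ until it is low. At that point
$X_\mB+Y_\mB\ge W_\mB-Y_\mA\ge L-K$. Finally, feed only $\mB$ until it is low.

In this last stage, $X_\mB+Y_\mB$ does not decrease in a slot in which $\mB_0$ is
served, so there is a first slot in which $\mB_0$ is not served. There
$X_\mB\le\nu Y_\mB$ by (R1), and so $W_\mA\ge Y_\mB\ge(L-K)/(\nu+1)$. This bound on
$W_\mA$ persists to the end of the stage. At the end, $\mB$ is low and still
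$Y_\mA<K$. We have therefore reached an $M$-state with $M\ge(L-K)/(\nu+1)-2K$, and $L$
is arbitrary.
\end{proof}

\section{Comparison with the Original Proof.}\label{sec:compare}

Lemma numbers here refer to the arXiv version of \cite{BDW}. Our times $t_{n+1}$ play
the role of the time $V$ there. Parts (b) and (c) of Lemma \ref{lem:bounds} correspond
to its Lemmas 5 and 6, and arguments by a last exit time appear in its Lemmas 3 and 5.

The main difference is how one shows that the entry queues of $\mA$ go unserved.
Lemmas 3 and 4 of \cite{BDW} estimate the flow of jobs into $\mA_0$ and compare it with
the growth of the entry queues, and this comparison is the source of \eqref{eq:extra}.
We use instead the drift $(1-\beta)\mu$ of $\beta W_\mA-W_\mB$, which is positive under
\eqref{eq:hyp} alone.

We also never estimate when $\mB$ becomes low or when a period ends, which is the task
of Lemmas 2 and 7 of \cite{BDW}. The inequality \eqref{eq:lower} holds at all times of
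a period, whether or not the period ends. Since one event controls the arrivals for all
time, there is no need for large deviation bounds or for restarting the process in each
cycle.

Lemma \ref{lem:reach} has no counterpart in \cite{BDW}, where all states are taken to
communicate. On the full state space they do not. For example, no transition leads to
the state with two jobs at $\mA_1$ and none elsewhere: by (R1) and (R3), the preceding
slot would have left a job at $\mA_0$ or at $\mB_0$.

\begin{thebibliography}{9}

\bibitem{AZ} M. Andrews and L. Zhang, \emph{Achieving stability in networks of
input-queued switches}, IEEE/ACM Trans. Netw. \textbf{11} (2003), 848--857.

\bibitem{BDW} M. Bramson, B. D'Auria and N. Walton, \emph{Stability and instability of
the MaxWeight policy}, Math. Oper. Res. \textbf{46} (2021), 1611--1638;
arXiv:1909.10825.

\bibitem{Dai} J. G. Dai, \emph{A fluid limit model criterion for instability of
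multiclass queueing networks}, Ann. Appl. Probab. \textbf{6} (1996), 751--757.

\bibitem{DV} J. G. Dai and J. H. Vande Vate, \emph{The stability of two-station
multitype fluid networks}, Oper. Res. \textbf{48} (2000), 721--744.

\bibitem{DM} D. Down and S. P. Meyn, \emph{Piecewise linear test functions for stability
and instability of queueing networks}, Queueing Syst. \textbf{27} (1997), 205--226.

\bibitem{LK} S. H. Lu and P. R. Kumar, \emph{Distributed scheduling based on due dates
and buffer priorities}, IEEE Trans. Automat. Control \textbf{36} (1991), 1406--1416.

\bibitem{RS} A. N. Rybko and A. L. Stolyar, \emph{Ergodicity of stochastic processes
describing the operation of open queueing networks}, Probl. Inf. Transm. \textbf{28}
(1992), 199--220.

\bibitem{TE} L. Tassiulas and A. Ephremides, \emph{Stability properties of constrained
queueing systems and scheduling policies for maximum throughput in multihop radio
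networks}, IEEE Trans. Automat. Control \textbf{37} (1992), 1936--1948.

\end{thebibliography}

\appendix

\section{The Longest-Queue-First-Served Policy.}

Appendix D of \cite{BDW} considers the same network under the policy that maximizes
$X_\mA\sigma_{\mA_0}+\nu^{-1}\sum_{j\ge1}Q_{\mA_j}\sigma_{\mA_j}$, and the analogous
expression for $\mB$, subject to \eqref{eq:S}. Transience is shown there under the
hypotheses below and a further upper bound on $a$. That bound can also be dropped.

\begin{theorem}
If $1<\nu<J$ and $J/(2J-1)<a<\nu/(\nu+1)$, then $\vecrho\in\mC$, and under this policy
every state is transient.
\end{theorem}

\begin{proof}
Rule (R1) now holds with $m_\mA$ in place of $\nu m_\mA$, and (R2) is unchanged. It is
still true that $X_\mA\le\nu m_\mA$ when $\mA_0$ is not served, so (R3) and Lemma
\ref{lem:reach} are also unchanged. Put $\alpha=1/J$ and $\beta=\alpha+1/\nu$. The
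hypothesis on $a$ is then \eqref{eq:hyp2}, and the proof of Lemma \ref{lem:bounds}
applies with $m_\mA$ in place of $\nu m_\mA$. The proofs of Proposition
\ref{prop:escape} and Theorem \ref{thm:main} now apply word for word.
\end{proof}

\end{document}
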